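# Knots with prescribed Hopf crossing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mroczkowski classified the knots of Hopf crossing number at most one and determined the algebraic knots among them. We extend both results to every value of the Hopf crossing number, up to finitely many knots for each value. Outside an explicit finite set for each value, we determine exactly when Fiedler's equality $h=C_{alg}$ holds. We also prove that $h(T(n,n+k))=k-1$ for $n\ge 44k^2$, that $h$ is computable, and that only finitely many knots have both $h$ and the bridge number bounded.

## 1. Introduction

The *Hopf crossing number* $h(K)$ of a knot $K\subset S^3$ is the least number of double points of a generic image of $K$ under the Hopf map. For algebraic $K$, the number $C_{alg}(K)$ is the same minimum over intersections of plane curve germs with small round spheres. Knots are unoriented and are distinguished from their mirror images.

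### Previous results

- Fiedler [F] proved $C_{alg}(T(n,n+k))=k-1$ for $k<n$, gave lower bounds for other algebraic knots, and asked whether $h=C_{alg}$ always holds.
- Mroczkowski [M1] classified the knots with $h\le1$, found the algebraic ones, and proved $h=C_{alg}$ for them. He obtained $h(T(n,n+k))=k-1$ for $k\le 3$, $k<n$.
- In [M2] he showed that $h$ is unbounded on certain families, and left open whether it is unbounded on the knots $T(2,n)$.
- In [M3] he showed that $C_{alg}-h$ is unbounded on certain 2-cables. He notes that neither number is known for these knots, and that $h(T(n,n+k))=k-1$ is known only for $k\le3$.
- The volume estimates of Costantino–Thurston [CT] and Ishikawa–Koda [IK] show that shadows with large gleams have minimal complexity. They give no information on algebraic knots.

### Classification for every value of $h$

A *model* $M=(Y,J)$ is a knot $J$ in $Y=P\times S^1$, where $P$ is a compact connected planar surface with $m\ge1$ boundary circles. On the boundary torus $T_i$, let $f$ be the fibre and let $s_i=\partial_iP\times\{1\}$.

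For $g\in\mathbb Z^m$ with $\sum g_i=1$, fill each $T_i$ along $s_i+g_if$. With a suitable orientation convention, the result is $S^3$ with its Hopf fibration. The cores of the filling solid tori are Hopf fibres, and $J$ becomes a knot $J(g)$, called a *filling* of $M$. Put $|g|_{\min}=\min_i|g_i|$. We call $g$ *large* if $|g|_{\min}$ exceeds a constant depending only on the models concerned.

Let $\mathrm{cr}(M)$ be the least number of double points of the projection of $J$ to $P$, over isotopies in $Y$. An *isomorphism* of models is an orientation-preserving, fibre-preserving diffeomorphism that matches the knots up to isotopy. A model is *reduced* if $m\ge2$ and $J$ cannot be isotoped off any vertical annulus joining two different boundary tori.

A generic closed curve $\Gamma\subset S^2$ with $c$ double points gives a model $M_\Gamma$ with $m=c+2$. Here $P$ is a regular neighbourhood of $\Gamma$, and $J$ is a lift of $\Gamma$ missing $P\times\{1\}$. Up to sign and bounded shifts, the $g_i$ are then Turaev's gleams [T].

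**Theorem 1.**

(a) For every $c$ there are finitely many reduced models with $\mathrm{cr}=c$ whose large fillings, together with finitely many other knots, are exactly the knots with $h=c$.

(b) If $M$ is reduced, then $h(J(g))=\mathrm{cr}(M)$ for large $g$.

(c) Let $M,M'$ be reduced and $g,g'$ large. Then $J(g)=J'(g')$ if and only if an isomorphism $M\to M'$ carries the slopes of $g$ to those of $g'$. The automorphisms of $M$ act on the vectors $g$ through a group of order at most $m!$.

(d) If $\Gamma$ has $c\ge1$ double points, then $M_\Gamma$ is reduced and $\mathrm{cr}(M_\Gamma)=c$. Each large filling has a unique position with $c$ double points, up to orientation-preserving, fibre-preserving diffeomorphisms of $S^3$.

The three families of [M1] consist of fillings of $M_\Gamma$ for the figure-eight curve $\Gamma$.

### Finiteness and computability

The *arrows* of a model are the points of $J\cap(P\times\{1\})$, assumed transverse. For $m=1$, the projection with its crossings and arrows is an arrow diagram in the sense of [M1]. Let $\mathcal E(c,b)$ be the finite set of knots that have an arrow diagram with $c$ crossings and at most
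$$(c+2)\bigl(111(c+1)b\bigr)^{c+1}$$
arrows.

**Theorem 2.** A knot with $h=c$ and bridge number at most $b$ lies in $\mathcal E(c,b)$. Consequently $h$ is computable. Moreover, for either handedness,
$$h(T(2,n))\ge\left(\tfrac12-o(1)\right)\frac{\log n}{\log\log n}.$$

### Algebraic knots

Let $K$ be a nontrivial algebraic knot with Puiseux characteristic $(n;\beta_1,\dots,\beta_l)$. Put
$$e_i=\gcd(n,\beta_1,\dots,\beta_i),\quad k=\beta_1-n,\quad d=e_1,\quad \rho=\sum_{i=2}^l(e_{i-1}-e_i)(\beta_i-\beta_1).$$
Then $K$ is a satellite of $T(n/d,(n+k)/d)$. In the framing given by the torus, its pattern $B$ is a closed positive $d$-braid with $\rho$ crossings (see §5).

Call $K$ *special* if $k<n$ and at least one of the following holds: $d=1$, $d=k$, or $\beta_2=\beta_1+1$.

Let $\mathcal S$ be the set of $j\ge1$ such that $e_i\mid j$ for the largest $i$ with $\beta_i\le\beta_1+j$. For a root of unity $\zeta\ne1$, put $\nu(\zeta)=\min\{j\in\mathcal S:\zeta^j\ne1\}$.

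Finally, for a knot $B$ in a thickened annulus, let $\mathrm{cr}_\kappa(B)$ be the least number of double points of a generic image of a diagram of $B$ under the $\kappa$-fold covering of annuli.

**Theorem 3.**

(a) If $k<n$, then
$$C_{alg}(K)=\sum_{\zeta^k=1,\ \zeta\ne1}\nu(\zeta).$$
This equals $\rho+k-d$ if $K$ is special. Otherwise $h(K)\le C_{alg}(K)-2$.

(b) Suppose that $h(K)=c$ and $K\notin\mathcal E(c,1)$. Then $k<n$ and
$$h(K)=\mathrm{cr}_{k/d}(B)\ge\rho+k-d,$$
with equality if $K$ is special or $d=2$. For such knots, **$h(K)=C_{alg}(K)$ if and only if $K$ is special.**

Let $K_{n,k}$ be the knot of the branch $(t^n,\ t^{n+k}+t^{n+k+1})$. It is $T(n,n+k)$ when $\gcd(n,k)=1$. Since $\rho\ge d-1$, Theorem 3 shows that, up to finite sets, the algebraic knots with $h=0,1,2$ are respectively $K_{n,1}$, $K_{n,2}$, $K_{n,3}$. The first two are the infinite families found in [M1]. For the knots $K_{n,k}$ we obtain a much smaller threshold.

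**Theorem 4.** If $n\ge44k^2$, then $h(K_{n,k})=C_{alg}(K_{n,k})=k-1$.

Unlike [M1] for $c\le1$, we do not list the exceptional knots. We also do not compute the thresholds in Theorem 1. The range $k<n<44k^2$ and the exact value of $h(T(2,n))$ remain open in general.

We use standard results on JSJ decompositions, Seifert manifolds and hyperbolic Dehn filling. For their form in knot exteriors see [B].

## 2. Models

Clearly $h(J(g))\le\mathrm{cr}(M)$.

A map $\varphi:P\to S^1$ defines a *twist* $(x,z)\mapsto(x,\varphi(x)z)$ of $Y$. Suppose that $\varphi$ winds once across an arc from $\partial_iP$ to $\partial_jP$ and equals $1$ elsewhere. Then the twist changes $(g_i,g_j)$ by $\pm(1,-1)$, and it changes $J$ only where $J$ meets the annulus over the arc. If $g_i=0$, we can cap off $\partial_iP$ by a disk without changing the projection or the arrows. For $m\ge2$ this gives two facts.

- **(F1)** The fillings with a fixed value of $g_i$ are fillings of a single model with $m-1$ tori and the same projection.
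- **(F2)** If $M$ is not reduced, there is an $i$ such that every knot $J(g)$ already occurs with $g_i=0$.

Every knot with Hopf projection $\Gamma$ is a filling of $M_\Gamma$. Indeed, two lifts of $\Gamma$ to $P\times S^1$ can be made to agree near the double points by an isotopy along the fibres. They then differ by a map $\Gamma\to S^1$, which extends to a twist.

**Lemma 2.1.** Assign a number $N(M')$ to every reduced model $M'$, and let $M$ be any model. There are finitely many reduced models $M'$, with $m'\le m$ and $\mathrm{cr}(M')\le\mathrm{cr}(M)$, such that all but finitely many of the knots $J(g)$ have the form $J'(g')$ with $|g'|_{\min}\ge N(M')$.

In particular, any infinite set of knots $J(g)$ contains a sequence $J'(g^{(j)})$ with $|g^{(j)}|_{\min}\to\infty$, for a single reduced $M'$ with $m'\le m$ and $\mathrm{cr}(M')\le\mathrm{cr}(M)$.

*Proof.* Induct on $m$. For $m=1$ there is only one filling. If $m\ge2$ and $M$ is not reduced, use (F2). If $M$ is reduced, then by (F1) the fillings with $|g|_{\min}<N(M)$ come from finitely many models with $m-1$ tori.

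If the last assertion failed, we could choose $N$ so that none of the listed fillings lies in the given set. That set would then be finite. ∎

### Toral models

Let $P=A$ be an annulus. Use coordinates $(\theta,r,z)$ on $Y=A\times S^1$, with $\theta,z\in\mathbb R/\mathbb Z$. Let $\gamma=\kappa s_1+af$ be a primitive class with $\kappa\ge1$. The cover of $Y$ corresponding to $\gamma$ is
$$\widetilde Y=\widetilde A\times\mathbb R,\qquad \widetilde A=(\mathbb R/\kappa\mathbb Z)\times I,\qquad(\theta,r,u)\mapsto(\theta,r,u+a\theta/\kappa).$$
The slab $V=\{0<u<1/\kappa\}$ embeds in $Y$ as the complement of an annulus $\gamma\times I$. We call $M$ *toral* if $J$ can be isotoped into such a $V$ so that it lies in no ball of $V$. We then regard $J$ as a pattern.

**Lemma 2.2.** Let $M$ be toral.

1. $J(g)$ is the satellite with pattern $J$, in the torus framing, of $T(p,p+\kappa)$. Here $p=a-\kappa g_1$ and $p+\kappa=a+\kappa g_2$.
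2. $\mathrm{cr}(M)=\mathrm{cr}_\kappa(J)$.
3. $M$ is reduced, and it has at least $|a|$ arrows in every position.

*Proof.* (1) In the two filling solid tori, $\gamma$ is homologous to $(a-\kappa g_1)f$ and $(a+\kappa g_2)f$ respectively.

(2) Every diagram of the pattern on $\widetilde A$ is realized in $V$. Conversely, every isotopy of $J$ in $Y$ lifts to $\widetilde Y$. So every projection of $J$ to $A$ is the image of a diagram of the pattern.

(3) A vertical annulus lifts to meridian disks of $\widetilde Y$. If $a\neq0$, the annulus $A\times\{1\}$ lifts to $|a|$ meridian disks. The lift of $J$ must meet each of these disks. ∎

Let $X$ be the exterior of $J$ in $Y$. Call $M$ *hyperbolic* if $X$ is irreducible and a single hyperbolic JSJ piece $Q$ of $X$ contains all the $T_i$.

**Lemma 2.3.** A reduced model is toral or hyperbolic.

*Proof.* The manifold $Y$ is irreducible and $J$ lies in no ball, so $X$ is irreducible. Since $X$ has at least three boundary tori, $\partial X$ is incompressible. Every torus in $X\subset S^3$ separates.

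Suppose that a JSJ torus $T$ has some of the $T_i$ on each side. It is incompressible in $Y$, since a compression would give a sphere separating boundary tori. So $T$ is vertical after an isotopy of $Y$. Consider the side not containing $J$. If it contains just one $T_i$, then $T$ is boundary-parallel in $X$. If it contains two or more, then $M$ is not reduced. Both are impossible, so one piece $Q$ contains all the $T_i$.

If $Q$ is not hyperbolic, it is Seifert fibred. It then contains an annulus of its own regular fibres joining $T_1$ to $T_2$. This annulus misses $J$ and is essential in $Y$, so it is isotopic to a vertical or a horizontal surface. It is not vertical, because $M$ is reduced. Hence it covers $P$. So $P$ is an annulus and $M$ is toral. ∎

## 3. Proof of Theorem 1

Let $M$ be reduced and let $|g|_{\min}\to\infty$. The cores can then be recognized in the exterior of $J(g)$.

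- If $M$ is hyperbolic, Thurston's Dehn filling theorem makes the filled piece $Q(g)$ hyperbolic. The cores are geodesics whose lengths tend to $0$. All other primitive closed geodesics have length bounded below.
- If $M$ is toral, the exterior of $T(p,p+\kappa)$ is a JSJ piece. The cores are its two exceptional fibres, and their orders tend to $\infty$.

In both cases the other JSJ pieces do not depend on $g$. In particular, a fixed knot differs from $J(g)$ once $|g|_{\min}$ is big enough.

**(c)** Let an orientation-preserving diffeomorphism of $S^3$ take $J(g)$ to $J'(g')$, with $g,g'$ large. It can be isotoped to take cores to cores. This follows from the description above, uniqueness of the JSJ decomposition, Mostow–Prasad rigidity with Waldhausen's isotopy theorem, and uniqueness of the Seifert fibration of a torus knot exterior.

It then restricts to a diffeomorphism $(Y,J)\to(Y',J')$ matching the filling slopes. It also matches the fibre slopes, because $f$ is the $+1$ framing of each core in $S^3$. Hence it is isotopic to a fibre-preserving map. The converse implication is clear.

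An automorphism acts on $g$ by a permutation followed by a translation $v$. It remains to show that $v=0$ when the permutation is trivial. In the hyperbolic case, the automorphism induces an isometry of $Q$. It therefore acts with finite order on $H_1(\partial Y)$, which forces $v=0$. In the toral case, $v\ne0$ would give $|g+jv|_{\min}\to\infty$ with $J(g+jv)$ constant, which is impossible.

**(b)** Otherwise there is a sequence with $|g^{(j)}|_{\min}\to\infty$ and $h(J(g^{(j)}))<\mathrm{cr}(M)$. It contains infinitely many knots, and there are finitely many curves $\Gamma$ with fewer than $\mathrm{cr}(M)$ double points. By Lemma 2.1, a subsequence consists of arbitrarily large fillings of one reduced model $M'$ with $\mathrm{cr}(M')<\mathrm{cr}(M)$. This contradicts (c).

**(a)** Choose $N(M')$ as in (b). Apply Lemma 2.1 to the finitely many $M_\Gamma$ with $c$ double points, and discard the resulting models with $\mathrm{cr}<c$.

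**(d)** In the universal cover of $P$, the graph $\Gamma$ lifts to a planar 4-valent tree. The lifts of the curve are the straight lines of this tree. Lines that cross have linked ends, and any two boundary components of the cover are separated by a line. Both properties persist under homotopy of the curve. The curve is primitive, since it traverses each edge once. Hence $\mathrm{cr}(M_\Gamma)=c$ and $M_\Gamma$ is reduced.

Consider a second position of $J(g)$ with $c$ double points, given by a filling $g'$ of $M_{\Gamma'}$. As $|g|_{\min}\to\infty$, we also have $|g'|_{\min}\to\infty$. Otherwise (F1), Lemma 2.1 and (c) would make $M_\Gamma$ isomorphic to a model with fewer than $c+2$ tori.

So (c) gives an isomorphism matching the slopes. It carries $\Gamma$ to a curve homotopic to $\Gamma'$ in $P'$. Homotopic primitive curves with minimal self-intersection differ by isotopy and triangle moves [HS]. No complementary region in $P'$ is a disk, so no triangle move is available. We may therefore assume that $\Gamma$ goes to $\Gamma'$.

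The image of $J$ is now carried onto $J'$ by an isotopy along the fibres and a twist. This twist is an automorphism with trivial permutation, so it preserves the slopes. The composite extends to the required diffeomorphism of $S^3$. ∎

## 4. Bounding the number of arrows

**Lemma 4.1.** Let $h(K)=c$, let $b\ge1$, and suppose that $K\notin\mathcal E(c,b)$. Then $K=J(g)$ for a reduced model that is positioned with $c$ double points and $\alpha$ arrows and satisfies
$$|g|_{\min}>110\,b\,(m+\alpha).\tag{1}$$

*Proof.* Start with $M_\Gamma$ for a minimal projection $\Gamma$, so that $m+\alpha=c+2$. While $m\ge2$ and the conclusion fails, remove one boundary torus as follows.

If the model is not reduced, use (F2) and cap off, leaving $J$ in its current position. Otherwise some $|g_i|\le110b(m+\alpha)$. Join $\partial_iP$ to another boundary circle by an arc crossing the projection at most $c+1$ times. Twist along this arc until $g_i=0$, and cap off. This adds at most $(c+1)|g_i|$ arrows.

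Each step multiplies $m+\alpha$ by at most $111(c+1)b$. If we reached $m=1$, which takes $c+1$ steps, we would have $K\in\mathcal E(c,b)$. ∎

Suppose that (1) holds and $M$ is toral. By Lemma 2.2,
$$|p|,\ |p+\kappa|\ \ge\ \kappa|g|_{\min}-\alpha\ >\ \max(b,\kappa).\tag{2}$$

Suppose instead that $M$ is hyperbolic. Compress $(P\times\{1\})\cap X$ as far as possible, and discard the components that miss $\partial Y$. This gives an incompressible planar surface $F$. Its boundary consists of $s_1,\dots,s_m$ and at most $\alpha$ meridians of $J$.

Each component of $F$ meets some $T_i$ in exactly one curve, so it is not a boundary-parallel annulus. Since $X$ is irreducible with torus boundary, $F$ is also boundary-incompressible. In particular, no essential arc of $F$ is homotopic into $\partial X$ relative to its endpoints.

The next argument follows the method of Rieck [R] and Baker–Gordon–Luecke [BGL].

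**Lemma 4.2.** Let $M$ be hyperbolic and satisfy (1). No connected planar surface $S\subset X$ has both of the following properties.

1. $\partial S$ consists of at most $2b$ meridians of $J$ and of $t\ge1$ curves on $\partial Y$, each a meridian or a Seifert longitude of a core.
2. $S$ is transverse to $F$, their boundaries meet minimally, and every arc of $S\cap F$ is essential in $F$.

*Proof.* We use the following observation, which is seen by making the curves straight in a flat metric.

$(*)$ If two curve systems of different slopes on a torus meet minimally, then a loop formed by one nonconstant segment of each is essential.

The Seifert longitude of the $i$-th core has slope $s_i+(g_i\pm1)f$. Thus $S\cap F$ contains at least $t(|g|_{\min}-1)/2$ arcs, all ending on $\partial Y$. None is homotopic into $\partial X$, so all are essential in $S$ as well.

These arcs form at most $3(m+\alpha)$ parallel classes in $F$ and at most $3(t+2b)$ in $S$. Orient each class coherently. For each arc, record its two classes and whether its two orientations agree. There are at most
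$$18(m+\alpha)(t+2b)\le54\,bt\,(m+\alpha)$$
possible records. By (1), two arcs have the same record.

The rectangles between these two arcs in $F$ and in $S$ glue to a singular annulus with boundary in $\partial Y$. It is $\pi_1$-injective by $(*)$, and its spanning arc is not homotopic into $\partial X$. So it is an essential annulus. This contradicts the Jaco–Shalen–Johannson enclosing theorem, because all the $T_i$ lie in a hyperbolic piece. ∎

**Proof of Theorem 2.** Let $K$ have bridge number at most $b$, and suppose that $K\notin\mathcal E(c,b)$. Take the model of Lemma 4.1.

If it is toral, Schubert's theorems show that the bridge number of $K$ is at least that of its companion, namely $\min(|p|,|p+\kappa|)$. This contradicts (2). So the model is hyperbolic. Fix a minimal bridge position of $K$, and let $L$ be the link of cores.

*No component of $L$ can be isotoped into a bridge sphere in the complement of the rest of $K\cup L$.* Otherwise it bounds a disk meeting $K$ at most $2b$ times. Intersect this disk with $X$, compress fully, and keep the component $S$ containing the longitude. Then $S$ has property 1 of Lemma 4.2. It is incompressible and boundary-incompressible for the same reason as $F$.

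Make $S$ transverse to $F$, with boundaries meeting minimally. An arc of $S\cap F$ that is inessential in $F$ would be inessential in $S$ too. The two boundary segments it cuts off would then contradict $(*)$. So property 2 also holds, contrary to Lemma 4.2.

Now apply Gabai's thin position argument [G, Lemma 4.4], keeping $K$ fixed. Let $S^2\times I$ be the family of bridge spheres, in which $K$ is vertical. Slide the curves of $\partial F$ that are meridians of $K$ outside this region. Place $L$ inside it with least width, over isotopies in $S^3\setminus K$. The slopes of $F$ on $L$ are not meridional, so $F$ can be put in Gabai's normal form. In particular, $\partial F$ meets the level meridians minimally.

Choose consecutive critical levels of $L$, a minimum followed by a maximum. Call a level between them *high* (respectively *low*) if an outermost inessential arc of intersection cuts off a disk of $F$ whose edge on $\partial F$ lies above (respectively below) that level. Levels just above the minimum are low, and levels just below the maximum are high.

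If every regular level were high or low, some level would be both, possibly after a small perturbation at a tangency. The two disks miss $K$. Sliding $L$ across them would either reduce the width or move a whole component into the level sphere. Both are excluded. So some regular level is neither high nor low, and its intersection with $X$ contradicts Lemma 4.2. Hence $K\in\mathcal E(c,b)$.

To compute $h(K)$, read an upper bound $b$ from a diagram of $K$. Then find the least $c$ with $K\in\mathcal E(c,b)$. This is an algorithm because knot equivalence is decidable [Ma].

Finally, an arrow diagram with $c$ crossings and $\alpha$ arrows gives a classical diagram with $O((\alpha+c)^2)$ crossings. To see this, push each arrow across at most $c+1$ arcs to the outer region and apply [M1, Lemma 2]. The knot $T(2,n)$ has bridge number $2$ and crossing number $n$. Hence $c=h(T(2,n))$ tends to infinity and $\log n\le(2+o(1))\,c\log c$. ∎

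**Lemma 4.3.** Let $K$ be an iterated torus knot with $h(K)=c$ and $K\notin\mathcal E(c,1)$. Then $K$ is a filling of a toral model with $\mathrm{cr}=c$, and its companion is a positive torus knot $T(p,p+\kappa)$ with $p>\kappa$.

*Proof.* Apply Lemma 4.1 with $b=1$, and suppose that the model is hyperbolic. Choose cusp tori in $Q$ whose shortest geodesics have length $1$. By Shimizu's lemma they bound disjoint open cusp neighbourhoods. Each has area at least $\sqrt3/2$.

Make $F$ meet the JSJ tori minimally. The component of $F\cap Q$ containing $s_i$ is essential and has $|\chi|\le m+\alpha$. An essential surface has cusp boundary length at most $6|\chi|$ [A, Theorem 5.1], so $s_i$ has length at most $6(m+\alpha)$. The filling slope meets $s_i$ exactly $|g_i|$ times. Its length is therefore at least
$$\frac{\sqrt3\,|g_i|}{12(m+\alpha)}>2\pi.$$
By the $2\pi$-theorem and hyperbolization, $Q(g)$ is a hyperbolic JSJ piece of the exterior of $K$. An iterated torus knot has no such piece.

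So the model is toral, and $c=h(K)\le\mathrm{cr}(M)\le c$. By (2), $p$ and $p+\kappa$ have the same sign and exceed $\kappa$ in absolute value. If they are negative, replace $p$ by $-p-\kappa$. ∎

## 5. Proof of Theorem 3

For a power series $w$, put $\nu_w(\zeta)=\operatorname{ord}(w(t)-w(\zeta t))$. Suppose that this is finite for all $\zeta\ne1$ with $\zeta^e=1$. Let $B_e(w)$ be the closed $e$-braid $t\mapsto(t^e,w(t))$, where $t$ runs over a small circle. The argument of $w(t)-w(\zeta t)$ increases monotonically through $\nu_w(\zeta)$ turns. Hence $B_e(w)$ is a positive braid of length $\sum_{\zeta^e=1,\,\zeta\ne1}\nu_w(\zeta)$.

Consider a branch
$$x=t^n,\qquad y=y_0\,t^{n+k}(1+w(t)),\qquad y_0\ne0,\quad w(0)=0.\tag{3}$$
It has the given characteristic exactly when $\nu_w(\zeta)=\nu(\zeta)$ for all $\zeta\ne1$ with $\zeta^d=1$. In that case $w$ has all its exponents in $\mathcal S$. Among these roots of unity, $\nu$ takes the value $\beta_i-\beta_1$ exactly $e_{i-1}-e_i$ times, so its values sum to $\rho$.

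The map $(v,z)\mapsto(v^{n/d},y_0v^{(n+k)/d}(1+z))$ exhibits $K$ as the satellite described in §1, with $B=B_d(w)$. Put $\kappa=k/d$. By Lemma 2.2,
$$h(K)\le\mathrm{cr}_\kappa(B).\tag{4}$$

### 5.1. The value of $C_{alg}$

Let $k<n$. After a unitary change of coordinates, every realization of $K$ has the form (3), since no multiple of $n$ lies strictly between $n$ and $\beta_1$.

Choose a local parameter $z$ with $y/x=z^k$, and write $x=z^ne^{\psi(z)}$. A power series commutes with multiplication by $\zeta$ to the same order as its inverse does. Hence $\nu_\psi=\nu_w$.

The knot is the nearly circular loop $|x|^2(1+|z|^{2k})=\varepsilon^2$ in the $z$-plane, and the Hopf map is $z\mapsto z^k$. Let $z$ lie on this loop and let $\zeta^k=1$, $\zeta\neq1$. Then $\zeta z$ also lies on it exactly when
$$\operatorname{Re}\bigl(\psi(z)-\psi(\zeta z)\bigr)=0.\tag{5}$$
If $\nu_\psi(\zeta)=\infty$, the projection is not generic. Otherwise (5) defines $2\nu_\psi(\zeta)$ half-branches at $0$, each meeting the loop once and transversally. The corresponding strands of the projection cross transversally. So a generic realization has $\sum_\zeta\nu_w(\zeta)\ge\sum_\zeta\nu(\zeta)$ double points.

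For equality, let $\psi$ be a generic polynomial with exponents in a long initial segment of $\mathcal S$. This segment contains $k$ consecutive integers. So at any $z\neq0$ the $k$ values $\psi(\zeta z)$ can be varied independently. By Sard's theorem, the real algebraic curves (5) for different $\zeta$ meet in finite sets. Thus there are no triple points for small $\varepsilon$, which proves the formula for $C_{alg}$.

If $d=k$, the sum is $\rho$. If $d=1$ or $\beta_2=\beta_1+1$, then $\nu\equiv1$ and $\rho=d-1$. In every special case the sum is therefore $\rho+k-d$.

### 5.2. Knots that are not special

Suppose that a closed $k$-braid diagram of a knot has $B$ as a component of its preimage in the $\kappa$-fold cover. Then its number of crossings bounds $\mathrm{cr}_\kappa(B)$ from above. The braid $B_k(w)$, when defined, has this property.

Let $K$ be non-special with $k<n$. Then $\kappa\ge2$, and
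$$\lambda:=\min\mathcal S=\min(d,\beta_2-\beta_1)$$
satisfies $2\le\lambda\le d<k$. Take $w=\sum_{j\in\mathcal S}t^j=t^\lambda(1+w_1)$. The positive braid $B_k(w)$ has length $C_{alg}(K)$.

Let $e=\gcd(k,\lambda)$. Then $B_k(w)$ is the image of $B_e(w_1)$ under $(v,z)\mapsto(v^{k/e},v^{\lambda/e}(1+z))$. This map takes the trivial $e$-braid to the $(k,\lambda)$ torus link, which is the closure of $\delta^\lambda$ with $\delta=\sigma_1\cdots\sigma_{k-1}$. So $B_k(w)$ is the closure of $W\delta^\lambda$, where $W$ is a positive word on the last $e$ strands. As $e<k$, the word $W$ does not contain $\sigma_1$. The relations $\sigma_{i+1}\delta=\delta\sigma_i$ then give $W\delta=\delta W'$ with $W'$ positive.

Repeat the word $W\delta^\lambda$ infinitely in both directions, and colour its strands by the $\kappa$ components of the preimage. Each $\delta$ carries the strand in position $1$ to position $k$. Every strand is carried by some $\delta$, because the closed braid is connected. So some two successive factors $\delta$ carry strands of different colours.

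If $W$ stands between these two factors, move it past the second one. Since $\lambda\ge2$, the cyclic word now contains them as a subword
$$\delta^2=\sigma_1^2\,(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{k-1}\sigma_{k-2}).$$
The factor $\sigma_1^2$ involves two different colours, and so do all its translates. Deleting it changes no individual component of the preimage. By (4), $h(K)\le C_{alg}(K)-2$. This completes (a).

### 5.3. Proof of (b)

Apply Lemma 4.3. The exterior of $K$ has exactly one JSJ piece that is a torus knot exterior. So the companion in that lemma is $T(n/d,(n+k)/d)$, and $k<n$.

The pattern agrees with $B$ up to a diffeomorphism of the solid torus that preserves the orientation and the framing. Such a map is isotopic to the identity or to $(\theta,r,u)\mapsto(-\theta,r,-u)$, and neither changes $\mathrm{cr}_\kappa$. By Lemma 2.2, $h(K)=\mathrm{cr}_\kappa(B)$.

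Let $D$ be any diagram of $B$ on $\widetilde A$ with generic image in $A$. We count two kinds of double points of this image.

*Those coming from crossings of $D$.* Embed the solid torus in $S^3$ in the standard way. As a closed positive braid, $B$ has maximal Seifert surface Euler characteristic $d-\rho$. The diagram $D$ has winding number $d$, so it has at least $d$ Seifert circles. Seifert's algorithm then shows that $D$ has at least $\rho$ crossings.

*The others.* The image winds $k$ times around $A$. It lifts to a closed curve $C$ of winding number one in the $k$-fold cover. Let $C_j$, for $j\in\mathbb Z/k$, be its translates. The double points not coming from crossings of $D$ number
$$\tfrac12\sum_{\kappa\nmid j}|C\cap C_j|.$$
The essential curves $C$ and $C_j$ have the same least and greatest radius, so they meet. They meet an even number of times. There are $k-d$ values of $j$ in the sum, so this count is at least $k-d$.

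Thus $\mathrm{cr}_\kappa(B)\ge\rho+k-d$. For special $K$, equality follows from $h\le C_{alg}$.

If $d=2$, then $B$ is the closure of $\sigma_1^\rho$. The braid $B_k(t)$ has $k-1$ crossings and lifts to the closure of $\sigma_1$. So exactly one of its crossings involves a single colour. Replacing that crossing by $\rho$ crossings gives $\mathrm{cr}_\kappa(B)\le\rho+k-2$.

The last assertion of (b) now follows from (a). ∎

## 6. Proof of Theorem 4

We read the twisting of a diagram from Fourier coefficients of the Levine–Tristram signature $\sigma_K$. The use of Fourier analysis on signatures of algebraic knots goes back to Litherland [L].

Orient a knot $K$ whose Hopf projection has $c$ double points. At each double point perform the oriented smoothing, using a band along a fibre. The resulting link $L$ projects to $r\le c+1$ disjoint circles.

The components $L_e$ of $L$ are sections over these circles. So each complementary region $v$ has a relative Euler number $g_v$, with signs chosen so that $\sum g_v=1$. Let the *level* $n_v$ be the linking number of $L$ with a fibre over $v$. Adjacent levels differ by $1$, so any two levels differ by at most $c+1$.

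With $\mu$ the Möbius function, put
$$G_j=\sum_{|n_v|=j}g_v,\qquad \phi(x)=\{x\}(1-\{x\}),\qquad u_j(x)=\sum_{q\mid j}\frac{\mu(q)}{q^2}\cos\frac{2\pi jx}{q}.$$

**Proposition 6.1.** For every $j\ge2$,
$$\Bigl|\,G_j-\pi^2\int_0^1\sigma_K(e^{2\pi ix})\,u_j(x)\,dx\Bigr|<22(c+1).$$

*Proof.* We use the Cimasoni–Florens formula [CF, Theorem 6.7], rearranged as follows. Let $N$ be obtained by integral surgery on a link with linking matrix $\Lambda$. Let a character $\chi$ of $H_1(N)$, of prime order, send the meridians to $e^{2\pi ix_a}$ with $0<x_a<1$. Then the Casson–Gordon invariant satisfies
$$\sigma(N,\chi)+\operatorname{sign}\Lambda=\sigma_{\rm mult}+2\sum_a\Lambda_{aa}\phi(x_a)-\sum_{a<b}\Lambda_{ab}(1-2x_a)(1-2x_b),\tag{6}$$
where $\sigma_{\rm mult}$ is the multivariable signature of the link. If all $x_a=x$, the right side equals the Levine–Tristram signature plus $2\phi(x)\sum_{a,b}\Lambda_{ab}$.

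Let $N$ be the surgery on $L$ with the framings induced by a Seifert surface. The linking matrix $\Lambda_L$ has zero row sums. Let $\chi$ send every meridian of $L$ to $\omega=e^{2\pi ix}$, a root of unity of prime order. Then
$$\sigma_L(\omega)=\sigma(N,\chi)+\operatorname{sign}\Lambda_L.$$

*A second surgery description.* Cutting along vertical tori on both sides of each circle presents $S^3$ as the boundary of a plumbing along a tree. There is an unknot $U_v$ with framing $-g_v$ for each region. There is a $0$-framed unknot $U_e$ for each circle, clasping the two adjacent $U_v$. The meridian of $U_v$ is a Hopf fibre over $v$, and $L_e$ is a meridian of $U_e$.

Cancelling the $0$-framed vertices leaves one vertex of weight $-1$, so this plumbing has signature $-1$. Hence $N$ is a surgery on the tree of unknots $\{U_v,U_e,L_e\}$, and its linking matrix $\Lambda$ satisfies $\operatorname{sign}\Lambda=\operatorname{sign}\Lambda_L-1$. On the meridian of $U_v$, the character takes the value $\omega^{\pm n_v}$.

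Delete the components whose meridians are killed by $\chi$. The character extends over the corresponding 2-handle cobordism, whose twisted intersection form has rank at most the number of handles. So each deletion changes the left side of (6) by at most $1$. At most $r$ of the $r+1$ components $U_v$ are deleted.

Apply (6) to the remaining link. It bounds disks whose clasps form a forest, so $\sigma_{\rm mult}=0$. Every edge of the forest has exactly one endpoint of type $U_e$. For a remaining $U_e$, orient its neighbours so that they link it positively. Since $U_e$ is $0$-framed, the numbers $x_a$ of its two or three remaining neighbours sum to an integer. Hence $\sum(1-2x_a)\in\{0,\pm1\}$ over these neighbours.

So each $U_e$ contributes an error of at most $1$, whether or not it is deleted. Each of the $c$ band moves changes the signature by at most $1$. Altogether there is an integer $w$, independent of $x$, such that
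$$\Bigl|\sigma_K(e^{2\pi ix})+2w\phi(x)+2\sum_vg_v\phi(n_vx)\Bigr|\le c+1+2r\le3(c+1).\tag{7}$$
By density and piecewise continuity, (7) holds for all but finitely many $x\in[0,1]$.

*Extracting $G_j$.* We have $\phi(x)=\frac16-\pi^{-2}\sum_{q\ge1}q^{-2}\cos2\pi qx$. By Möbius inversion, $\int_0^1\phi(n_vx)u_j(x)\,dx$ equals $-1/(2\pi^2)$ if $|n_v|=j$, and equals $0$ otherwise. Since $j\ge2$, the term $\phi(x)$ also integrates to $0$ against $u_j$. By Cauchy–Schwarz,
$$\int_0^1|u_j|\le\Bigl(\tfrac12\sum_{q\ge1} q^{-4}\Bigr)^{1/2}=\frac{\pi^2}{\sqrt{180}}.$$
Now integrate the expression inside (7) against $\pi^2u_j$, and use $3\pi^4/\sqrt{180}<22$. ∎

**Proof of Theorem 4.** By Theorem 3(a), $C_{alg}(K_{n,k})=k-1$. So we may assume $k\ge2$.

Realize $K_{n,k}$ as in §5.1 by $x=z^ne^z$, $y=z^kx$. The projection winds monotonically $k$ times around $0$ and has $k-1$ double points. Smoothing gives $k$ concentric circles, and each adjacent pair is joined at exactly one double point. The levels run from $n+k$ on the inner disk to $n$ on the outer disk.

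The innermost component of $L$ consists of an arc along which $\arg z$ increases by $2\pi/k$, closed up by less than one turn of a fibre. Over the inner disk the bundle is trivialized by $\arg x$, which changes by $2\pi n/k+o(1)$ along this arc as $\varepsilon\to0$. Hence $|G_{n+k}|\ge n/k-2$. The same argument with $\arg y$ on the outer disk gives $|G_n|\ge n/k-2$.

Suppose that another position has at most $k-2$ double points, and let $G'_j$ be its sums. Apply Proposition 6.1 to both positions. For $j=n$ and $j=n+k$ we get
$$|G'_j|\ge n/k-2-22k-22(k-1)>0.$$
So the second position has levels of absolute values $n$ and $n+k$. These differ by at least $k$, whereas any two of its levels differ by at most $k-1$. This is a contradiction. ∎
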